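\documentclass[amsmath,amssymb]{revtex4}
\usepackage{bm}
\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\hd}[1]{\par\vspace{0.2cm}\noindent\textbf{#1}\ }

\begin{document}
\title{Classification of determinant rogue waves in the Davey-Stewartson II equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rogue waves among the Ohta-Yang rational solutions of the focusing Davey-Stewartson-II equation are classified, for determinants of any size and order and for all parameter values. A solution arises from the constant background and returns to it if and only if it is a nonlinear superposition of line waves of nonlinear-Schr\"odinger type, of arbitrary orders and in non-diagonal directions. A solution arises from the background without returning if and only if it also contains, or consists of, diagonal components whose Wronskian-Hermite polynomials pass a Routh-Hurwitz test. The distance to the background is of exact order $|t|^{-1}$ in the first case and $|t|^{-1/2}$ in the second. Every other nonconstant solution of the family keeps a positive distance from the background as $t\to-\infty$.
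\end{abstract}

\maketitle

\section{Introduction}

A rogue wave is a large excitation which grows out of an almost uniform background. In the nonlinear Schr\"odinger (NLS) equation such waves are modeled by a hierarchy of rational solutions, each of which tends to the background in both time directions \cite{Peregrine,AAT,OY_NLS}. In two space dimensions a rational solution need not behave in this way, because it may carry lumps which travel far away without losing amplitude. Deciding which rational solutions are rogue waves then becomes a separate problem.

For the Davey-Stewartson-II (DSII) equation \cite{DS}, Ohta and Yang \cite{OY} constructed a large family of rational determinant solutions, extending those of Satsuma and Ablowitz \cite{SA}. They placed the spectral parameters on the unit circle and found fundamental line rogue waves, their superpositions, and exploding waves. Their second-order example shows that the unit-circle condition is not sufficient: it arises from the background only when $p^2=-i$, and it does not return. Later work on DSII has treated higher-order lumps \cite{GKH} and periodic anomalous waves \cite{CGS}. To our knowledge, no criterion has been given for a general member of the family to be a rogue wave.

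In this article, we give a necessary and sufficient criterion. The determinant splits into components, one for each spectral point, and the solution tends uniformly to the background exactly when each component passes its own test. Two kinds of components pass. The first kind yields superpositions of higher-order line waves in any number of non-diagonal directions, which disappear without a trace. The second kind exists only in the diagonal directions and always leaves a trace. We also find the exact decay rates.

Several ingredients come from earlier work. Describing rational solutions by local data in Grassmannians is due to Sato and Wilson \cite{Sato,Wilson}. Wronskian-Hermite polynomials govern large-time patterns in the Kadomtsev-Petviashvili-I equation \cite{YY_KP} and in the Davey-Stewartson-I equation \cite{YZY}; see also \cite{YY_curves,bounded}. The closest analogue of our diagonal test is the condition of B.~Yang and J.~Yang for partial rogue waves in the Sasa-Satsuma equation, which involves roots of generalized Okamoto polynomials \cite{YY_SS,RS}. The ratio of derivatives used in Appendix A is borrowed from H\"ormander's criterion for hypoellipticity \cite{Hormander}. The main work here lies in proving necessity, uniformly in the plane and with no genericity assumption.

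\section{Rational solutions and their components}

The focusing DSII equation is
\begin{equation}\label{DSII}
iA_t=A_{xx}-A_{yy}-(|A|^2+2Q)A,\qquad Q_{xx}+Q_{yy}=-(|A|^2)_{xx}.
\end{equation}
With $A=\sqrt2\,g/f$, $Q=-1-(2\log f)_{xx}$ and $f$ real, its bilinear form is
\begin{equation}\label{bilin}
(D_x^2-D_y^2-iD_t)g\cdot f=0,\qquad (D_x^2+D_y^2)f\cdot f=2(|g|^2-f^2).
\end{equation}
Where $f\ne0$, the second equation says that
\begin{equation}\label{lap}
(\partial_x^2+\partial_y^2)\log|f|=\tfrac12|A|^2-1.
\end{equation}

We first recall the solutions of \cite{OY}. Put
\[
E(p)=p^ne^{\xi(p)},\qquad
\xi(p)=\frac{p-p^{-1}}{2}\,x+\frac{p+p^{-1}}{2}\,iy-\frac{p^2-p^{-2}}{2}\,it .
\]
Choose nonzero complex numbers $p_j,r_j$ and nonzero polynomials ${\cal A}_j(z),{\cal B}_j(z)$ for $1\le j\le N$, and set
\begin{equation}\label{partner}
p_{N+j}=-1/\bar p_j,\quad r_{N+j}=-1/\bar r_j,\quad
{\cal A}_{N+j}(z)=\bar{\cal A}_j(-z-1),\quad {\cal B}_{N+j}(z)=\bar{\cal B}_j(-z-1).
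\end{equation}
A bar on a polynomial conjugates its coefficients. Assume that $p_i\ne r_j$ for all $i,j\le 2N$. Theorem 1 of \cite{OY}, in the form derived in Appendix A there with $q_j=-r_j$, states that $f=\tau_0$ and $g=\tau_1$ solve (\ref{bilin}), where
\begin{equation}\label{tau}
\tau_n=c\det_{1\le i,j\le 2N}\left[{\cal A}_i(\partial_\kappa){\cal B}_j(\partial_\chi)\,
\frac{E(p_ie^\kappa)\,E(r_j)}{E(p_i)\,E(r_je^\chi)}\,\frac{1}{p_ie^\kappa-r_je^\chi}\right]_{\kappa=\chi=0}
\end{equation}
and the constant $c\neq0$ makes $f$ real. Some examples in \cite{OY} have $r_j=0$ with ${\cal B}_j=1$. This limit replaces two of the kernels $1/(p-r)$ by $1/p$ and $1$, and changes nothing below.

Group the rows of (\ref{tau}) by the value of $p_i$, and the columns by the value of $r_j$. Each group has a spectral point $P$, a sign $\epsilon$ ($+1$ for rows, $-1$ for columns), and a space $V$ spanned by its $k$ polynomials. We assume $\dim V=k$, since otherwise $\tau_n\equiv0$. Take a basis $C_1,\dots,C_k$ of $V$ with degrees $n_1<\dots<n_k$, and define the partition
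\[
\lambda=(n_k-k+1,\dots,n_2-1,n_1),\qquad d=|\lambda|.
\]
A group with $d\ge1$ is called a \emph{component}. By (\ref{partner}), components come in pairs, located at $P$ and $-1/\bar P$, with the same $\epsilon$ and $\lambda$.

To each component we attach a polynomial in $\bm s=(s_1,s_2,\dots)$, the Wronskian in $z$
\begin{equation}\label{sigma}
\sigma(\bm s)={\rm Wr}\Big[e^{\sum s_m\partial_z^m}C_1,\dots,e^{\sum s_m\partial_z^m}C_k\Big]_{z=0}
=S_\lambda(\bm s)+\sum_{|\mu|<d}\pi_\mu S_\mu(\bm s).
\end{equation}
Here $S_\mu=\det(S_{\mu_i-i+j})$ are the Schur polynomials, with $\sum S_l\kappa^l=\exp(\sum s_m\kappa^m)$. The second equality is the Cauchy-Binet formula. The $\pi_\mu$ are the $k\times k$ minors of the matrix
\[
Y_0=\big(C_i^{(l)}(0)\big)_{1\le i\le k,\ 0\le l\le n_k},
\]
that is, the Pl\"ucker coordinates of $V$, and the basis is scaled so that $\pi_\lambda=1$. Give $s_m$ the weight $m$. Since $S_\mu$ is homogeneous of weight $|\mu|$ and contains $s_1^{|\mu|}$, we have the following property.

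\vspace{0.2cm}\noindent
(W) \emph{Every monomial of $\sigma$ has weight at most $d$. The monomial $s_1^d$ occurs, and all the others have ordinary degree less than $d$.}
\vspace{0.2cm}

Finally, define $\bm\xi=(\xi_1,\xi_2,\dots)$, which is linear in $(x,y,t)$, by $\xi(Pe^\kappa)-\xi(P)=\sum_m\xi_m\kappa^m$. We label the components by an index $\nu$. The following lemma is proved in Appendix A.

\hd{Lemma 1.} \emph{There is a constant-coefficient differential operator ${\cal D}$ in the variables $\bm s^\nu$, with nonzero constant term, such that}
\begin{equation}\label{factor}
\tau_n={\cal D}\prod_\nu\sigma_\nu(\bm s^\nu)\quad\mbox{at}\quad
\bm s^\nu=\epsilon_\nu(\xi^\nu_1+n,\ \xi^\nu_2,\ \xi^\nu_3,\dots).
\end{equation}

In particular, a solution with no components is constant. When $P=e^{i\beta}$ with $\beta$ real, we use the rotated coordinates
\[
a=x\cos\beta-y\sin\beta,\qquad b=x\sin\beta+y\cos\beta ,
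\]
in which
\begin{equation}\label{phase}
\sum_m\xi_m\kappa^m=a\sinh\kappa+ib(\cosh\kappa-1)-it\cos2\beta\,\sinh2\kappa+t\sin2\beta\,(\cosh2\kappa-1).
\end{equation}
Thus $\xi_1=a-2it\cos2\beta$ and $\xi_2=2t\sin2\beta+ib/2$. Passing to the partner at $-P$ reverses the signs of $a$ and $b$.

\section{Rogue waves in the Davey-Stewartson-II equation}

We measure the distance to the background by
\[
M(t)=\sup_{x,y}\big|A-\sqrt2\big|,\qquad M_0(t)=\sup_{x,y}\big||A|-\sqrt2\big|\le M(t).
\]
Both are set to $+\infty$ if $f$ has a real zero at time $t$. The solution is indeed singular then: (\ref{lap}) prevents $f$ from vanishing on a whole horizontal line, so $Q$ is unbounded on the horizontal line through the zero.

A nonconstant solution is a \emph{rogue wave} if $M(t)\to0$ as $t\to-\infty$, as in \cite{OY}. We call it \emph{complete} if also $M(t)\to0$ as $t\to+\infty$, and \emph{partial} otherwise.

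Let $h_\lambda(z)=S_\lambda(z,1,0,0,\dots)$ be the Wronskian-Hermite polynomial of $\lambda$. A component with $P^4=-1$ is called diagonal, and for it we put $\omega=\epsilon P^2/i=\pm1$. We say that a component is
\begin{itemize}
\item of \emph{line type} if $|P|=1$, $P^4\ne-1$, and $V$ is closed under $\partial_z^2$;
\item \emph{rising} if $P^4=-1$ and $\omega\re z^2>0$ for every root $z$ of $h_\lambda$;
\item \emph{falling} if $P^4=-1$ and $\omega\re z^2<0$ for every root $z$ of $h_\lambda$.
\end{itemize}
Partners are always of the same type. Our main result is the following theorem, whose proof occupies Appendices A--D.

\hd{Theorem 1.} \emph{Consider any solution (\ref{tau}) with at least one component. As $t\to-\infty$, the following statements hold, with positive constants $c_1,c_2$ depending on the solution.}
\begin{enumerate}
\item[(i)] \emph{If every component is of line type, then $c_1|t|^{-1}\le M(t)\le c_2|t|^{-1}$.}
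\item[(ii)] \emph{If every component is of line type or rising, and at least one is rising, then $c_1|t|^{-1/2}\le M(t)\le c_2|t|^{-1/2}$.}
\item[(iii)] \emph{In all other cases, $\liminf M_0(t)>0$.}
\end{enumerate}
\emph{In cases (i) and (ii), $\sup_{x,y}|Q+1|=O(M(t)^2)$. The same statements hold as $t\to+\infty$, with ``falling'' in place of ``rising''. Hence the complete rogue waves are exactly the solutions in case (i), and the partial rogue waves are exactly those in case (ii).}

\hd{Remark 1.} Each component is tested separately. No choice of the other components can compensate for one that fails.

\hd{Remark 2.} If $|A|$ alone tends uniformly to $\sqrt2$ along a single sequence $t_j\to-\infty$, then the solution is a rogue wave, with one of the two rates above.

\hd{Remark 3.} The diagonal test depends on $V$ only through the degrees $n_i$. It requires $h_\lambda(0)\ne0$, and then $h_\lambda$ is a polynomial in $z^2$ with rational coefficients. The Routh-Hurwitz criterion therefore decides it in finitely many steps. We do not assume that the roots of $h_\lambda$ are simple.

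\subsection{Complete rogue waves}

For a line-type component, $\sigma$ does not depend on $s_2,s_4,\dots$ (Appendix B). It is thus a polynomial tau function of the KdV hierarchy. These are known to be the Adler-Moser polynomials, namely the translates of $S_{(m,m-1,\dots,1)}$ \cite{AM,KvdL}. We call $m$ the order of the component, so that $d=m(m+1)/2$.

A complete rogue wave therefore has angles $\beta_1,\dots,\beta_J$, distinct modulo $\pi$ and with $\cos2\beta_j\ne0$, and orders $m_1,\dots,m_J$. All such data occur. To realize them, take $N=\sum m_j$, all ${\cal B}_j=1$, and distinct $r_j$ inside the unit circle. At $p=e^{i\beta_j}$ use the $m_j$ rows
\[
{\cal A}(z)=\exp\Big(\sum_{l=1}^{m_j}c_{jl}\,\partial_z^{2l-1}\Big)z^{2k-1},\qquad k=1,\dots,m_j,
\]
with arbitrary complex $c_{jl}$. The multi-rogue waves of \cite{OY} are the case $m_1=\dots=m_J=1$. Appendix D shows that every complete rogue wave satisfies
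\begin{equation}\label{asym}
A=\sqrt2\left[1+\sum_{j=1}^J\frac{2i\,m_j(m_j+1)\,t\cos2\beta_j}{a_j^2+4t^2\cos^22\beta_j}\right]+O(t^{-2}),
\qquad t\to\pm\infty,
\end{equation}
uniformly in the plane. Here $(a_j,b_j)$ are the rotated coordinates of $\beta_j$.

Each pair of components is visible as a line wave. Let $b_j\to\infty$ with $a_j$ and $t$ fixed. All other components then have $|\xi_1|\to\infty$, and by Lemma 3(a) below their derivatives drop out of (\ref{factor}). After normalization, $\tau_n$ tends to a polynomial in $(a_j,t)$ of degree $m_j(m_j+1)$, which is the degree of the NLS rogue wave of order $m_j$. By (\ref{DSII}) and (\ref{lap}), the limiting field solves the NLS equation
\[
iA_t=\cos2\beta_j\,\big[A_{a_ja_j}+(|A|^2-2)A\big].
\]

The closure condition on $V$ is not implied by the degrees. For example, take $P=1$, $\epsilon=1$ and $V={\rm span}\{z,\ z^3+cz^2\}$. Then
\[
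6\sigma(\bm\xi)=2(x-2it)^3-(x-8it)+c\big[(x-2it)^2-iy\big].
\]
For $c=0$ this is a line-type component of order two. For any $c\ne0$, however small, the solution is not a rogue wave.

\subsection{Partial rogue waves}

For a single row of degree $n$, the polynomial $h_{(n)}(z)$ is a multiple of the Hermite polynomial $H_n(iz/2)$. Its roots are imaginary, and zero is among them exactly when $n$ is odd. Also, a one-dimensional space $V$ is closed under $\partial_z^2$ only if $n\le1$. This settles the higher-order subclass of \cite{OY}, where the case $n=2$ was analyzed.

\hd{Corollary 1.} \emph{Let $N=1$, ${\cal B}_1=1$ and $\deg{\cal A}_1=n\ge2$. The solution is a rogue wave if and only if $n$ is even and $p_1^2=-i$. It is then a partial rogue wave, for all values of the other parameters.}
\vspace{0.2cm}

With two rows at a point with $P^2=-i$, the degrees $(1,4)$, $(2,3)$ and $(2,5)$ give
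\[
h_{(3,1)}=\frac{z^4+4z^2-4}{8},\qquad h_{(2,2)}=\frac{z^4+12}{12},\qquad
h_{(4,2)}=\frac{z^6+10z^4+20z^2+40}{80}.
\]
In the first case $z^2$ takes both signs at the roots, and in the second it is purely imaginary. Neither gives a rogue wave. The third polynomial is Hurwitz stable in $z^2$, because its coefficients are positive and $10\cdot20>40$. It gives a partial rogue wave.

\subsection{Exploding rogue waves}

By Theorem 1, all singularities of a complete rogue wave lie in a bounded time interval. The exploding second-order wave of \cite{OY},
\[
A=\sqrt2\left[1-\frac{(x+y)^2+8t-2i(x^2-y^2)}{\big(\frac12(x+y)^2-4t\big)^2+x^2+y^2}\right],
\]
is described there as approaching the background in both time directions. Corollary 1 shows that it is only partial. Indeed, $A=-3\sqrt2$ at $x=y=\sqrt{2t}$ for every $t>0$.

Rogue waves which become singular exist at every even order $n$ in Corollary 1. The first row of $\tau_0$ vanishes at $x=y=t=0$ if ${\cal A}_1(\partial_\kappa)(p_1e^\kappa-r_j)^{-1}|_{\kappa=0}=0$ for $j=1,2$. Since $r_1\ne r_2$, these two linear equations can be solved for the two lowest coefficients of ${\cal A}_1$.

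\section{Summary and discussions}

We have determined all rogue waves in the determinant family (\ref{tau}). Complete rogue waves are superpositions of line-type components of arbitrary orders, and they decay like $|t|^{-1}$. Partial rogue waves contain rising diagonal components, and they emerge like $|t|^{-1/2}$. Whether a higher-order rogue wave leaves a trace is thus decided by its directions, not by its order.

The theorem concerns the family (\ref{tau}). We have not shown that every rational solution of DSII on a constant background belongs to it, and we make no claim about non-rational solutions. It would also be interesting to describe the partitions passing the diagonal test directly in terms of their Young diagrams.

\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

In this appendix, we prove Lemma 1 and reduce the necessity part of Theorem 1 to single components.

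\hd{Proof of Lemma 1.} Give each row its own variable $\kappa_i$ and each column its own variable $\chi_j$. Let $w_m^\nu$ be the $m$-th power sum of the variables in group $\nu$, where for the moment groups with $d=0$ are included. By multilinearity,
\[
\tau_n=c\prod_i{\cal A}_i(\partial_{\kappa_i})\prod_j{\cal B}_j(\partial_{\chi_j})
\left[\exp\Big(\sum_{\nu,m}s_m^\nu w_m^\nu\Big)\det\frac1{p_ie^{\kappa_i}-r_je^{\chi_j}}\right]_{\kappa=\chi=0},
\]
with $\bm s^\nu$ as in (\ref{factor}). By Cauchy's formula, the determinant is the product of the Vandermonde determinants of the groups of variables and a further factor. This factor is analytic and nonzero at the origin, and symmetric within each group.

Only a Taylor polynomial of that factor contributes. Being symmetric, it is a polynomial in the $w_m^\nu$, with nonzero constant term. Multiplication by $w_m^\nu$ acts on the exponential as $\partial/\partial s_m^\nu$, which produces ${\cal D}$. What remains factorizes over the groups. Up to a constant, each factor is
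\[
\det\Big[C_i(\partial_\kappa)\,\kappa^{j-1}e^{\sum s_m\kappa^m}\Big]_{\kappa=0}=\sigma(\bm s).
\]
Groups with $d=0$ contribute nonzero constants. $\Box$

\vspace{0.2cm}
For a component, define
\[
\delta(t)=\sup_{x,y}\ \frac{\sum_{I\ne0}|\partial^I\sigma(\bm s)|}{|\sigma(\bm s)|}\bigg|_{\bm s=\epsilon\bm\xi(x,y,t)}\ \in[0,\infty],
\]
where $I$ runs over multi-indices. Only $s_1,\dots,s_d$ occur in $\sigma$. Taylor's formula gives the following fact.

\vspace{0.2cm}\noindent
(Z) \emph{If $\sigma(\epsilon\bm\xi(x,y,t)+\bm s')=0$ for some real $x,y$ and some $\bm s'$ with all $|s'_m|\le L$, where $L\ge1$, then $\delta(t)\ge L^{-d}$.}

\hd{Lemma 2.} \emph{If $M_0(t_j)\to0$ along a sequence $t_j$, then $\delta_\nu(t_j)\to0$ for every component $\nu$.}

\hd{Proof.} Suppose not. Along a subsequence, the ratio defining some $\delta_{\nu_0}$ is bounded below by a positive constant at points $(x_j,y_j,t_j)$. For each $\nu$, divide the polynomial $\sigma_\nu(\bm s+\epsilon_\nu\bm\xi^\nu(x_j,y_j,t_j))$ by the norm of its coefficient vector. After passing to a further subsequence, it converges to a nonzero polynomial $\sigma_\nu^\infty$. By the choice of the points, $\sigma_{\nu_0}^\infty$ is not constant.

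A translation of $\bm s$ by $\bm c$ replaces $V$ by $e^{\sum c_m\partial_z^m}V$, which lies in the same Grassmannian. The Grassmannian is compact, so $\sigma_\nu^\infty$ is again a multiple of a polynomial of the form (\ref{sigma}). It has property (W) with some $d_\nu^\infty\ge0$, and $d^\infty_{\nu_0}\ge1$.

By Lemma 1, suitable positive multiples $f_j(x,y)$ of $f(x_j+x,y_j+y,t_j)$ converge coefficientwise to the real polynomial
\[
f_\infty(x,y)={\cal D}\prod_\nu\sigma^\infty_\nu\ \Big|_{\bm s^\nu=\epsilon_\nu\bm\xi^\nu(x,y,0)} .
\]
By (W), its part of highest degree is a nonzero multiple of $\prod_\nu\xi_1^\nu(x,y,0)^{d_\nu^\infty}$. Each linear form
\begin{equation}\label{xi1}
\xi_1(x,y,0)=\tfrac12\big[P(x+iy)+P^{-1}(x-iy)\big]
\end{equation}
is nonzero. Hence $f_\infty$ is not constant.

On the other hand, $f_j$ has no zeros for large $j$, and by (\ref{lap}) the Laplacian of $\log|f_j|$ tends uniformly to zero. On any fixed disc, $\log|f_j|$ is therefore a harmonic function plus a uniformly small error. These functions are bounded above on the disc, and they converge at the points where $f_\infty\ne0$. Harnack's inequality bounds them below on smaller discs.

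It follows that $f_\infty$ has no real zeros and that $\log|f_\infty|$ is harmonic in the plane. Since it is bounded above by $C\log(2+x^2+y^2)$, it is constant. This is a contradiction. $\Box$

\vspace{0.2cm}
The substitution $(x,y,t)\to(-x,-y,-t)$ reverses the sign of $\bm\xi$, and a change in the sign of $\epsilon$ interchanges rising and falling. In the proofs of Appendices B and C we may therefore take $\epsilon=1$.

\section*{Appendix B}
\renewcommand{\theequation}{B.\arabic{equation}}\setcounter{equation}{0}

In this appendix, we treat the components with $P^4\ne-1$.

\hd{Lemma 3.} \emph{(a) For a line-type component and large $|\xi_1|$, we have at $\bm s=\epsilon\bm\xi$}
\[
\partial^I\sigma/\sigma=O(|\xi_1|^{-|I|}),\qquad \epsilon\,\partial_{s_1}\sigma/\sigma=d/\xi_1+O(|\xi_1|^{-2}).
\]
\emph{Here $|\xi_1|\ge2|t\cos2\beta|$.}

\emph{(b) For any other component with $P^4\ne-1$, we have $\liminf_{|t|\to\infty}\delta(t)>0$.}

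\hd{Proof.} (a) Each $\partial_z^{2m}$ preserves $V$ and is nilpotent, so $e^{s_{2m}\partial_z^{2m}}$ acts on $V$ with determinant one. Hence $\sigma$ is independent of the even variables. By (\ref{phase}), $\xi_m=O(|\xi_1|)$ for odd $m$. The estimates now follow from (W).

(b) First let $|P|\ne1$. Then (\ref{xi1}) is a real-linear isomorphism from the plane onto $\mathbb C$. By (W), for each fixed $t$ the function $\sigma(\bm\xi)$ has winding number $\pm d\ne0$ on large circles. It therefore has a real zero, and $\delta(t)=\infty$.

Now let $|P|=1$ and $\cos2\beta\ne0$, and suppose that $V$ is not closed under $\partial_z^2$. On polynomials of bounded degree, $\partial_z^2$ is a polynomial in $\cosh\partial_z-1$, so $V$ is not closed under the latter operator either. The space $e^{ib(\cosh\partial_z-1)}V$ thus varies with $b$, and so do its Pl\"ucker coordinates. We can therefore fix $\bm s'$ such that
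\[
F(a,b,t)=\sigma(\bm s'+\bm\xi)
\]
depends on $b$ when $a=t=0$. Being a polynomial, $F$ then depends on $b$ for all but finitely many $t$. We regard $F$ as a polynomial in a complex variable $a$. By (W), it has degree $d$ and a constant leading coefficient $c_0\ne0$.

At $b=0$, property (W) gives
\[
F=c_0(a-2it\cos2\beta)^d+O\big((1+|a|+|t|)^{d-1}\big).
\]
So for large $|t|$, all roots $a$ lie strictly on the same side of the real axis as $2it\cos2\beta$. Fix such a $t$.

Since $b$ enters only those $\xi_m$ with $m\ge2$, we have $F=\sum c_{lj}a^lb^j$ with $l+2j\le d$. Let $\gamma$ be the largest value of $j/(d-l)$ over the nonzero terms with $j\ge1$. Then $0<\gamma\le1/2$, and as $b\to\pm\infty$,
\[
|b|^{-\gamma d}F(\alpha|b|^\gamma,b,t)\ \longrightarrow\ G_\pm(\alpha)=\sum_{j=\gamma(d-l)}c_{lj}(\pm1)^j\alpha^l .
\]
These polynomials have at least two terms, so they have nonzero roots. They also satisfy $G_\mp(e^{i\pi\gamma}\alpha)=e^{i\pi\gamma d}G_\pm(\alpha)$. If $\alpha_0\ne0$ is a root of $G_+$, every number $\alpha_0e^{i\pi\gamma l}$ with $l\in\mathbb Z$ is therefore a root of $G_+$ or $G_-$. Since $0<\pi\gamma\le\pi/2$, these numbers visit both open half-planes.

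Hence, for some real $b$, a root of $F$ lies on the side opposite to that found at $b=0$. The roots vary continuously with $b$, so one of them is real for some real $b$. The vector $\bm s'$ does not depend on $t$, and (Z) completes the proof. $\Box$

\section*{Appendix C}
\renewcommand{\theequation}{C.\arabic{equation}}\setcounter{equation}{0}

In this appendix, we treat the diagonal components. For them $\xi_1=a$. Put
\[
R=|a|+|\xi_2|^{1/2}\ge|2t|^{1/2},\qquad \Phi(a,\xi_2)=\partial_a\log S_\lambda(\epsilon a,\epsilon\xi_2,0,\dots).
\]

\hd{Lemma 4.} \emph{If a diagonal component is rising, then as $t\to-\infty$ we have at $\bm s=\epsilon\bm\xi$, uniformly in $(x,y)$,}
\[
\partial^I\sigma/\sigma=O(R^{-|I|}),\qquad \epsilon\,\partial_{s_1}\sigma/\sigma=\Phi(a,\xi_2)+O(R^{-2}).
\]
\emph{If it is not rising, then $\liminf_{t\to-\infty}\delta(t)>0$. The same holds for $t\to+\infty$, with ``falling'' in place of ``rising''.}
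\vspace{0.2cm}

We first fix notation and prove two auxiliary lemmas. Choose a time direction, and let $\vartheta$ be the sign of $t\sin2\beta$ in that direction. Set
\[
\zeta=\vartheta\xi_2,\qquad u(\kappa)=2\vartheta(\cosh\kappa-1),\qquad \eta=\frac{t\sin2\beta}{2\zeta}.
\]
Then $\re\zeta=2|t|$, and $\varphi=\arg\zeta$ sweeps $(-\pi/2,\pi/2)$ as $b$ runs over the real line. Also $\eta=\frac14\vartheta e^{-i\varphi}\cos\varphi$ is bounded. Equation (\ref{phase}) becomes
\begin{equation}\label{dphase}
\sum_m\xi_m\kappa^m=a\sinh\kappa+\zeta\,(u+\eta u^2).
\end{equation}
Write $F(a,\zeta)=\sigma(\bm\xi)$, allow $a$ to be complex, and use principal powers of $\zeta$. The odd $\xi_m$ are $O(R)$ and the even ones are $O(R^2)$. Hence, for $R\ge1$,
\begin{equation}\label{lead}
F(a,\zeta)=S_\lambda(a,\vartheta\zeta,0,\dots)+O(R^{d-1}),\qquad \partial^I\sigma=O(R^{d-|I|}).
\end{equation}

\hd{Lemma 5.} \emph{Let $\gamma\in(0,1/2]$ be rational with denominator $q$. Suppose that for some real $\ell$ and some nonzero polynomial $G$,}
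\begin{equation}\label{star}
\zeta^{-\ell}F(\alpha\zeta^\gamma,\zeta)=G(\alpha)+O(|\zeta|^{-1/q})
\end{equation}
\emph{as $|\zeta|\to\infty$, uniformly for bounded complex $\alpha$ and $\re\zeta>0$. Suppose that $G$ has a root $\alpha_0\ne0$ with $\alpha_0e^{i\gamma\varphi_0}$ real, where either (1) $|\varphi_0|<\pi/2$, or (2) $|\varphi_0|=\pi/2$ and $\gamma=1/q$. Then $\liminf\delta(t)>0$ in the chosen time direction.}

\hd{Proof.} Let $m$ be the multiplicity of $\alpha_0$. By Rouch\'e's theorem, for large $|t|$ and all real $b$ the polynomial $F(\cdot,\zeta)$ has exactly $m$ roots $a_j$ with $a_j\zeta^{-\gamma}$ in a small fixed disc about $\alpha_0$. They vary continuously with $b$, and $a_j\zeta^{-\gamma}\to\alpha_0$ uniformly in $b$ as $|t|\to\infty$. The contour integral for their sum, together with (\ref{star}), gives
\begin{equation}\label{mean}
\frac1m\sum_ja_j=\alpha_0\zeta^\gamma+O(|\zeta|^{\gamma-1/q}).
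\end{equation}

Fix a large $|t|$. If some $a_j$ is real for some $b$, then $\delta(t)=\infty$. Otherwise, the number of $a_j$ in the upper half-plane does not depend on $b$. At any fixed $\varphi$ for which $\alpha_0e^{i\gamma\varphi}$ is not real, all $a_j$ lie on the same side of the real axis as this number, once $|t|$ is large. In case (1), two values of $\varphi$ on either side of $\varphi_0$ then give a contradiction.

In case (2), we conclude that all $a_j$ lie on one side for every $b$. By (\ref{mean}),
\[
\min_j|\im a_j|\le|\im(\alpha_0\zeta^\gamma)|+C,
\]
with $C$ independent of $b$ and $t$. Let $|b|\to\infty$ in such a way that $\varphi\to\varphi_0$. Then $\im(\alpha_0\zeta^\gamma)=O(|t||\zeta|^{\gamma-1})\to0$. So $|\im a_j|\le C+1$ for some $j$ and $b$, and (Z) applies. $\Box$

\vspace{0.2cm}
The next lemma deals with a root of $h_\lambda$ at the origin. Let $\pi_\mu(\zeta,\eta)$ be the Pl\"ucker coordinates of $e^{\zeta(u+\eta u^2)(\partial_z)}V$, where $\zeta$ and $\eta$ are now independent variables. They are polynomials, and $\pi_\lambda=1$. By (\ref{dphase}),
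\begin{equation}\label{Fexp}
F(a,\zeta)=\sum_\mu\pi_\mu(\zeta,\eta)\,S_\mu(a,0,a/3!,0,\dots).
\end{equation}
For $\pi_\mu\not\equiv0$, let $c_\mu(\eta)\zeta^{\ell_\mu}$ be its leading term in $\zeta$. Let ${\cal M}(\gamma)$ be the set of those $\mu$ which maximize $\ell_\mu+\gamma|\mu|$.

\hd{Lemma 6.} \emph{For rational $\gamma>0$, the coefficients $c_\mu$ with $\mu\in{\cal M}(\gamma)$ do not depend on $\eta$. They are the nonzero Pl\"ucker coordinates of a space $V_\gamma$. If $\gamma<1/2$, then $V_\gamma$ is closed under $\partial_z^2$.}

\hd{Proof.} Let $K$ be the matrix of $\partial_z$, acting from the right on the rows $(C^{(l)}(0))_l$. Put $\Lambda={\rm diag}(0,1,\dots,n_k)$, $\rho=\zeta^\gamma$, and
\[
Y=Y_0\,e^{\zeta(u(K)+\eta u(K)^2)}\rho^\Lambda .
\]
The minors of $Y$ are $\pi_\mu\rho^{|\mu|}$, up to a common factor. Define the nilpotent matrices
\[
U=\rho^2u(K/\rho),\qquad H=U+\eta\rho^{-2}U^2,
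\]
both of which tend to $\vartheta K^2$ as $\zeta\to\infty$. Since $\rho^{-\Lambda}K\rho^\Lambda=K/\rho$,
\[
\zeta\partial_\zeta Y=Y(\zeta\rho^{-2}H+\gamma\Lambda),\qquad \partial_\eta Y=\zeta\rho^{-4}YU^2 .
\]

Choose $\mu_0\in{\cal M}(\gamma)$, and multiply $Y$ on the left by the inverse of the corresponding $k\times k$ block. After reordering the columns, the result is $\hat Y=(1,B)$. The entries of $B$ are, up to sign, ratios of minors. With $q$ the denominator of $\gamma$, they are analytic in $(w,\eta)$, $w=\zeta^{-1/q}$, near $w=0$ and near any $\eta$ with $c_{\mu_0}(\eta)\ne0$. Let $V_\gamma$ be the row space of $\hat Y$ at $w=0$.

Put $\Gamma=\binom{-B}{1}$, so that $Y\Gamma=0$. Multiplying the two differential equations by $\Gamma$ gives
\begin{equation}\label{ric}
\zeta\partial_\zeta B=\zeta\rho^{-2}\,\hat YH\Gamma+\gamma\,\hat Y\Lambda\Gamma,\qquad
\partial_\eta B=\zeta\rho^{-4}\,\hat YU^2\Gamma .
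\end{equation}
Since $\zeta\partial_\zeta B=-q^{-1}w\partial_wB$ is bounded, the first equation yields $\hat YH\Gamma=O(\rho^2/\zeta)$. If $\gamma<1/2$, this tends to zero, and so $V_\gamma$ is closed under $\partial_z^2$.

For any $\gamma>0$ we have $\hat YH=T\hat Y+(0,\hat YH\Gamma)$, where $T$ is the first block of $\hat YH$ and is bounded. Induction gives $\hat YH^j\Gamma=O(\rho^2/\zeta)$ for all $j\ge1$. Inverting the relation between $H$ and $U$ expresses $U^2$ as a polynomial in $H$, with bounded coefficients and no constant term. Therefore $\hat YU^2\Gamma=O(\rho^2/\zeta)$, and (\ref{ric}) gives $\partial_\eta B=O(\rho^{-2})\to0$. Thus $V_\gamma$ does not depend on $\eta$, and the ratios $c_\mu/c_{\mu_0}$ with $\mu\in{\cal M}(\gamma)$ are constants.

Finally, $\max_\mu(\ell_\mu+\gamma|\mu|)$ is piecewise linear in $\gamma$, with finitely many break points, all rational. A maximizer on a linear piece is also a maximizer at the end points of that piece. For large $\gamma$ the only maximizer is $\lambda$, and $c_\lambda=1$. Descending through the positive break points shows that all the $c_\mu$ in question are constants. $\Box$

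\hd{Proof of Lemma 4.} Let $G_0(\alpha)=S_\lambda(\alpha,\vartheta,0,\dots)$. Its roots satisfy $\alpha^2=\vartheta z^2$, with $z$ a root of $h_\lambda$. Since $\vartheta=\mp\omega$ for $t\to\mp\infty$, the rising (respectively falling) condition says that $\re\alpha^2<0$ for every root of $G_0$. There are three cases.

\emph{Case 1: all roots satisfy $\re\alpha^2<0$.} The polynomial $S_\lambda(a,\vartheta\zeta,0,\dots)$ is a multiple of $\prod(a^2-\alpha^2\zeta)$, taken over the pairs of roots $\pm\alpha$. For real $a$ and $\re\zeta\ge0$, it vanishes only at $a=\zeta=0$. By homogeneity its modulus is at least $cR^d$, with $c>0$. The stated estimates follow from (\ref{lead}) and the corresponding expansion of $\partial_{s_1}\sigma$.

\emph{Case 2: some root $\alpha_0\ne0$ has $\re\alpha_0^2\ge0$.} By (\ref{lead}), equation (\ref{star}) holds with $\gamma=1/2$, $\ell=d/2$ and $G=G_0$. The root $\alpha_0$ lies within an angle $\pi/4$ of the real axis, so Lemma 5 applies.

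\emph{Case 3: $G_0(0)=0$.} Note that $F(0,\zeta)=\pi_\emptyset$. If $\pi_\emptyset\equiv0$, then $\delta(t)=\infty$. Otherwise $\ell_\emptyset<d/2$, because by (W) only the monomial $s_2^{d/2}$ of $\sigma$ could contribute $\zeta^{d/2}$, and this monomial is absent. Put
\[
\gamma=\min_{\mu\ne\emptyset,\ \pi_\mu\not\equiv0}\frac{\ell_\emptyset-\ell_\mu}{|\mu|}\ \le\ \frac{\ell_\emptyset}{d}\ <\ \frac12 .
\]

Suppose that $\gamma\le0$. Then $\ell_\mu\ge\ell_\emptyset$ for some $\mu\ne\emptyset$. Fix $\varphi$ with $c_\mu(\eta)\ne0$, and take $a=0$, $\arg\zeta=\varphi$. For large $|t|$ we have $|\pi_\mu|\ge c|\pi_\emptyset|$ with $c>0$. At this point $\sigma=\pi_\emptyset$, while $\pi_\mu$ is a fixed linear combination of the derivatives $\partial^I\sigma$ with $I\ne0$. Hence $\liminf\delta(t)>0$.

Suppose that $\gamma>0$, and let $q$ be its denominator. The set ${\cal M}(\gamma)$ contains $\emptyset$ and at least one other partition, and $q$ divides $|\mu|$ for all its members. By (\ref{Fexp}) and Lemma 6, equation (\ref{star}) holds with $\ell=\ell_\emptyset$ and
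\[
G(\alpha)=\sum_{\mu\in{\cal M}(\gamma)}c_\mu S_\mu(\alpha,0,0,\dots).
\]
This is a polynomial in $\alpha^q$ with $G(0)\ne0$. It is not constant, by (W) applied to $V_\gamma$.

We claim that $q$ is odd. If $q$ were even, every $\mu\in{\cal M}(\gamma)$ would have even size, so $V_\gamma$ would be invariant under $C(z)\to C(-z)$. It would then be the sum of a space of even polynomials and a space of odd ones. By Lemma 6 each of these is closed under $\partial_z^2$, and is therefore spanned by monomials. So $V_\gamma$ would have only one nonzero Pl\"ucker coordinate, whereas ${\cal M}(\gamma)$ has at least two members.

The roots of $G$ are nonzero and are permuted by the rotation through $2\pi/q$. As $q$ is odd, the arguments in one orbit are spaced by $\pi/q$ modulo $\pi$. The arcs $\alpha_0e^{i\gamma\varphi}$, $|\varphi|\le\pi/2$, have opening $\pi\gamma\ge\pi/q$. Hence one of them meets the real axis, and if $\gamma>1/q$ one of them meets it at an interior point. Lemma 5 applies in either event. $\Box$

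\section*{Appendix D}
\renewcommand{\theequation}{D.\arabic{equation}}\setcounter{equation}{0}

In this appendix, we finish the proof of Theorem 1. We take $t\to-\infty$; the other direction is identical.

In case (iii), Lemma 3(b) or Lemma 4 provides a component with $\liminf\delta(t)>0$. Lemma 2 then gives $\liminf M_0(t)>0$.

Put $\Delta=|t|^{-1}$ in case (i) and $\Delta=|t|^{-1/2}$ in case (ii). By Lemmas 3(a) and 4, every component satisfies $\partial^I\sigma_\nu/\sigma_\nu=O(\Delta^{|I|})$, uniformly in the plane. Let ${\cal D}_0\ne0$ be the constant term of ${\cal D}$. Lemma 1 and Taylor's formula in $n$ give
\[
\tau_0={\cal D}_0\prod_\nu\sigma_\nu\cdot\big[1+O(\Delta)\big],\qquad
\tau_1-\tau_0={\cal D}_0\prod_\nu\sigma_\nu\cdot\Big[\sum_\nu\epsilon_\nu\frac{\partial_{s_1}\sigma_\nu}{\sigma_\nu}+O(\Delta^2)\Big].
\]
Thus $f$ has no real zeros for large $|t|$, and
\begin{equation}\label{sum}
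\frac{A}{\sqrt2}-1=\sum_\nu\epsilon_\nu\frac{\partial_{s_1}\sigma_\nu}{\sigma_\nu}+O(\Delta^2)=O(\Delta).
\end{equation}
In the same way $f_x/f=O(\Delta)$ and $f_{xx}/f=O(\Delta^2)$, so $Q+1=O(\Delta^2)$. It remains to bound $M(t)$ from below.

In case (i), a pair of components contributes
\[
\frac{d}{a-2it\cos2\beta}+\frac{d}{-a-2it\cos2\beta}=\frac{4id\,t\cos2\beta}{a^2+4t^2\cos^22\beta}
\]
to (\ref{sum}), up to $O(t^{-2})$. This proves (\ref{asym}). Far out along the line $a_1=0$, the terms with $j\ne1$ tend to zero, and the first term is a nonzero multiple of $1/t$. Hence $M(t)\ge c_1|t|^{-1}$.

In case (ii), a rising pair contributes $\Phi(a,\xi_2)+\Phi(-a,\bar\xi_2)=2i\im\Phi(a,\xi_2)$, up to $O(|t|^{-1})$. The rational function $\Phi(1,\xi_2)$ equals $d$ at $\xi_2=0$ and vanishes at infinity, so it is not real on any open set. By homogeneity there are real $a_0$ and $b_0\ne0$ such that, at $a=a_0|t|^{1/2}$ and $b=b_0|t|$, the value $\im\Phi$ is a nonzero multiple of $|t|^{-1/2}$.

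At these points the line-type components contribute $O(|t|^{-1})$. There is at most one other diagonal pair, because distinct components have distinct spectral points. Its coordinate $a$ equals $\pm b_0|t|$, so it also contributes $O(|t|^{-1})$. Hence $M(t)\ge c_1|t|^{-1/2}$.

Finally, no component is both rising and falling. A solution in case (ii) as $t\to-\infty$ is therefore in case (iii) as $t\to+\infty$. Theorem 1 is proved. $\Box$

\end{document}
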